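\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bc}{\operatorname{Bc}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Nm}{\operatorname{N}}
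\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\uu}{\mathfrak u}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bth}{{\boldsymbol\theta}}

\begin{document}

\title[On Drinfeld's question for $\GL_n$]{On Drinfeld's question for $\GL_n$ and \'etale algebras of any degree: the finite field case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an \'etale algebra of degree $d\geq 2$ over a finite field $F$. For every $n$ we construct a representation of $\GL_n(A)$ containing the Shintani lift of each irreducible representation of $\GL_n(F)$, and we decompose it into irreducibles. The multiplicities come from a star-shaped Kac--Moody algebra. For $(n,d)=(2,3)$ this is the Weil representation of Drinfeld's question. We prove that for $(n,d)=(2,4)$ and $(3,3)$ it is given by the minimal representations of the groups of type $D_4$ and $E_6$, twisted forms included.
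\end{abstract}
\maketitle

\section*{Introduction}

Let $F$ be a field with $q$ elements, and let $F_m$ be its extension of degree $m$. An \'etale $F$-algebra is a product $A=F_{d_1}\times\cdots\times F_{d_k}$, of degree $d=d_1+\cdots+d_k$. An irreducible complex representation $\sigma$ of $\GL_n(F)$ has a Shintani lift \cite{Shi} to each group $\GL_n(F_{d_i})$. The tensor product of these lifts is an irreducible representation $\Bc_A(\sigma)$ of $\GL_n(A)$. If $A=F^d$, it is $\sigma\otimes\cdots\otimes\sigma$.

When $q$ is odd and $d=3$, the group $\GL_2(A)$ acts by symplectic similitudes on a form of $F^2\otimes F^2\otimes F^2$, and so has a Weil representation $\pi_A$. Drinfeld asked whether $\pi_{F^3}$ contains every $\sigma\otimes\sigma\otimes\sigma$. Wang \cite{W} showed, by a separate computation for each of the three cubic algebras, that $\pi_A$ is the sum of all the $\Bc_A(\sigma)$ and of some extra terms. There are three families of extra terms for $F^3$, one for $F\times F_2$, and none for $F_3$. This leaves two problems: to find the representation that replaces $\pi_A$ for other $n$ and $d$, and to find the law behind the extra terms.

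Symplectic geometry suggests what to expect. Moore and Tachikawa \cite{MT} proposed, for a complex group $G$, a family of symplectic varieties with an action of $G^d$. For $\SL_2$ and $d=3$ the variety is $\C^2\otimes\C^2\otimes\C^2$. For $\SL_2$ and $d=4$, and for $\SL_3$ and $d=3$, it is the closure of the minimal nilpotent orbit of type $D_4$, respectively $E_6$. In general no larger group is available from which to restrict a representation. We therefore give a direct construction, valid for all $n$, $A$ and $q$.

Let $\mathcal H_r(A)$ be the Iwahori--Hecke algebra of $\GL_r(A)$, with its basis $T_{w_1}\otimes\cdots\otimes T_{w_k}$, $w_i\in\Sg_r$. Put
$$J_r(A/F)=\sum_{w\in\Sg_r}(-1)^{k\ell(w)}q^{-\ell(w)}\;T_w\otimes\cdots\otimes T_w .$$
Let $\rho$ be an irreducible cuspidal representation of $\GL_m(F)$. Write $m_\rho=m$ and $A_\rho=A\otimes_FF_m$, and use $\times$ for parabolic induction. The endomorphism algebra of $\Bc_A(\rho)^{\times r}$ is $\mathcal H_r(A_\rho)$. The irreducible constituents $\rho_A[\bl]$ of this representation are indexed by tuples $\bl$ of partitions of $r$, one for each factor of $A_\rho$ (see \S\ref{reps}). Let $\Omega_A(\rho,r)$ be the image of $J_r(A_\rho/F_m)$ on $\Bc_A(\rho)^{\times r}$, and define
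$$\Omega_{n,A}=\bigoplus_{(r_\rho):\ \sum m_\rho r_\rho=n}\ \mathop{\times}_{\rho}\ \Omega_A(\rho,r_\rho).$$
The weight $q^{-1}$ in $J_r$ is the only one for which $\Omega_{2,F}$ is the Gelfand--Graev representation.

Let $\mathfrak g_A$ be the Kac--Moody algebra of a star with $k$ legs of length $N-1$, where $N$ is large and the $i$-th leg is joined to the centre by a bond of multiplicity $d_i$ pointing to the centre (see \S\ref{km}). Let $\uu_A$ be the sum of the positive root spaces that involve the central root. Its enveloping algebra is a polynomial representation of $\GL_N(\C)^k$. We denote by $m^A_\bl$ the multiplicity in $U(\uu_A)$ of the irreducible representation of highest weight $\bl=(\lambda^1,\dots,\lambda^k)$. This number depends on the degrees $d_i$ and not on $q$. We prove three theorems.

\begin{theorem*}[1]
The representation $\Omega_{n,A}$ is the sum of the pairwise distinct irreducible representations $\mathop{\times}_\rho\rho_A[\bl_\rho]$ of $\GL_n(A)$, with multiplicities $\prod_\rho m^{A_\rho}_{\bl_\rho}$. If $d\geq2$, it contains $\Bc_A(\sigma)$ for every $\sigma\in\Irr(\GL_n(F))$.
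\end{theorem*}

For $(n,d)=(2,4)$ or $(3,3)$, the kernel of $\Nm_{A/F}\circ\det$ on $\GL_n(A)$ maps to an adjoint group of type $D_4$ or $E_6$, whose form depends on $A$. We pull back the reflection representation of that group, which is its minimal unipotent representation, and induce it to $\GL_n(A)$. Call the result $\pi_A$.

\begin{theorem*}[2]
If $(n,d)=(2,3)$ and $q$ is odd, or if $(n,d)=(2,4)$ or $(3,3)$, then $\pi_A\simeq\Omega_{n,A}$. In particular, for ${}^2D_4$ and $A=F_4$ we have $\pi_A\simeq\bigoplus_\sigma\Bc_A(\sigma)$. For $E_6$ and $A=F_3$ the same holds, except that the twists $\sigma$ of the unipotent representation of degree $q^2+q$ are counted twice.
\end{theorem*}

The last theorem relates $\Omega_{n,A}$ to Weil representations and minimal representations in higher rank. For a partition $\mu$, let $\Wh_\mu$ be the generalized Whittaker space of Jordan type $\mu$. Let $\mathcal K$ be the variant of $\Wh_{(n)}$ in which the first simple root subgroup is omitted; it carries an action of $F^\times$ (see \S\ref{schr}).

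\begin{theorem*}[3]
\textup{(a)} Applying $\Wh_{(n)}$ to the last factor of $\Omega_{n,A\times F}$ gives $\Omega_{n,A}$.

\textup{(b)} If $B$ has degree $2$ and $n\geq2$, applying $\mathcal K$ to the last factor of $\Omega_{n,B\times F}$ gives the Schr\"odinger model $\C[\Herm_n(B)\times F^\times]$.

\textup{(c)} If $A=F^d$ and $\bmu=(\mu^1,\dots,\mu^d)$, then $\dim\Wh_\bmu(\Omega_{n,A})$ is the coefficient of $z^{\alpha(\bmu)}$ in
$$\Delta=\prod_{\alpha>0}\Big(\frac{1-z^\alpha}{1-qz^\alpha}\Big)^{\mult\alpha}.$$
Here $\alpha$ runs over the positive roots of $\mathfrak g_A$, and $\alpha(\bmu)$ is defined in \eqref{alpha}. For $\bmu=(1^4,1^4,2^2)$ and $\bmu=(1^6,2^3,3^2)$, this dimension is $q-1$ times the degree of the reflection representation of $E_7(q)$ and of $E_8(q)$ respectively.
\end{theorem*}

We now describe the proofs and where their ideas come from. The operator $J_r$ is a quantum symmetrizer, as in Rosso's construction of quantum groups \cite{Ro}. The sign involution of the Hecke algebra turns it into the Gram operator of the set of $F$-rational flags inside the flag variety over $A$. The module generated by that set is part of a composition algebra, whose size is known from the work of Ringel, Green, Sevenhant--Van den Bergh and Deng--Xiao. This gives Theorem (1). Star-shaped quivers are known to be mirror to the varieties of \cite{MT} (see \cite{BFN}), and Letellier \cite{Let} used them to study tensor products of unipotent characters. The sign twist is suggested by relative Langlands duality \cite{BZSV}, in the form conjectured in \cite{FGT}.

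For Theorem (2) we compute the multiplicities of Deligne--Lusztig characters in the reflection representation as a sum over root subsystems. Those of type $A$ can be evaluated. The others must contribute zero, since otherwise the representation would be too large over extensions of $F$. Extension of scalars is used in a similar way by Reeder \cite{Ree}. Gan \cite{Gan} studied the restriction of reflection representations to dual pairs with a factor $G_2$. Theorem (3) follows from Theorem (1) and the Poincar\'e--Birkhoff--Witt theorem.

These results have limits. The lift of cuspidal representations is an input to the definition of $\Omega_{n,A}$; it is an output only in Theorem (2). For $E_7$ and $E_8$ we compare dimensions only. The gluing axiom of \cite{MT} does not hold exactly: contracting two copies of $\Omega_{2,F^3}$ gives the trivial representation twice, while $\Omega_{2,F^4}$ contains it once. We prove nothing over local or global fields; for $p$-adic $\GL_2$, see Dor \cite{Dor}.

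Section 1 fixes notation and states the results we quote. Sections 2, 3 and 4 prove the three theorems in turn, and an appendix checks Theorem (2) numerically.

\section{Notation and Preliminaries}

\subsection{} Besides the notation of the introduction, we use the following.
\begin{itemize}
\item $\lambda'$ = the transpose of a partition $\lambda$;
\item $s_\lambda$ = the Schur function, and $K_{\lambda\mu}$ = the Kostka number;
\item $H_r(Q)$ = the Hecke algebra of $\Sg_r$ with relations $(T_s-Q)(T_s+1)=0$, so that $\mathcal H_r(A)=\bigotimes_iH_r(q^{d_i})$;
\item $E_\lambda$ = the simple module of $\Sg_r$ or of $H_r(Q)$ attached to $\lambda$, where $T_s$ acts by $Q$ on $E_{(r)}$;
\item $\Theta$ = the direct limit, under the norm maps, of the character groups of the $F_m^\times$;
\item $K=\mathbf K(F)$, for an algebraic group $\mathbf K$ over $F$.
\end{itemize}

\subsection{}\label{reps} We recall the irreducible representations of $\GL_n(F)$ (cf.\ \cite[Chapter IV]{Mac}, \cite{Ze}, \cite{HL}).

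The cuspidal ones of $\GL_m(F)$ correspond to the orbits of size $m$ of $\theta\mapsto\theta^q$ on $\Theta$. For such a $\rho$, the endomorphism algebra of $\rho^{\times r}$ is $H_r(q^m)$, and we write
$$\rho^{\times r}=\bigoplus_{|\lambda|=r}\rho[\lambda]\otimes E_{\lambda'} .$$
The products $\mathop{\times}_\rho\rho[\lambda_\rho]$ are irreducible and distinct, and exhaust the irreducible representations. For fixed $\rho$, the $\rho[\lambda]$ multiply like the $s_\lambda$. With our labels, a representation is generic exactly when each $\lambda_\rho$ has at most one row. Thus $1[(r)]$ is the Steinberg representation, and $\chi[(1^r)]=\chi\circ\det$ for a character $\chi$ of $F^\times$.

Under $\theta\mapsto\theta^{q^e}$, the orbit of $\rho$ splits into $g=\gcd(m,e)$ orbits. These give distinct cuspidal representations $\rho_1,\dots,\rho_g$ of $\GL_{m/g}(F_e)$. The Shintani lift to $F_e$ replaces each factor $\rho[\lambda]$ by $\rho_1[\lambda]\times\cdots\times\rho_g[\lambda]$ (cf.\ \cite{Shi}). The endomorphism algebra of $\rho_1^{\times r}\times\cdots\times\rho_g^{\times r}$ is $H_r(q^{me/g})^{\otimes g}=\mathcal H_r(F_e\otimes F_m)$, and its constituents are the $\rho_1[\lambda^1]\times\cdots\times\rho_g[\lambda^g]$. Taking the tensor product over the factors of $A$ defines $\rho_A[\bl]$ and gives
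\begin{equation}\label{bimod}
\Bc_A(\rho)^{\times r}=\bigoplus_\bl\rho_A[\bl]\otimes E_{\bl'},\qquad E_\bl=\bigotimes_iE_{\lambda^i}.
\end{equation}
Different $\rho$ give disjoint sets of cuspidal representations. Hence the products $\mathop{\times}_\rho\rho_A[\bl_\rho]$ are irreducible and distinct.

\subsection{} Let $\Gamma_\mu$ be the generalized Gelfand--Graev representation of $\GL_n(F)$ of type $\mu$ \cite{Kaw}, and put $\Wh_\mu(\tau)=\Hom(\Gamma_\mu,\tau)$. So $\Wh_{(n)}$ is the usual Whittaker space, and $\Wh_{(1^n)}(\tau)=\tau$.

\begin{lemma}\label{gggr}
Let $N\geq n$. For $\tau=\mathop{\times}_\rho\rho[\lambda_\rho]$, put $f_\tau=\prod_\rho s_{\lambda_\rho}(x_1^{m_\rho},\dots,x_N^{m_\rho})$. Then $\dim\Wh_\mu(\tau)$ is the coefficient of $x^\mu$ in
$$f_\tau\prod_{a<b}\frac{1-x_b/x_a}{1-qx_b/x_a}.$$
\end{lemma}
\begin{proof}
For $\tau=1[\lambda]$ both numbers are the Kostka--Foulkes polynomial $K_{\lambda\mu}(q)$; see \cite{Kaw}, \cite{AT} for the first and \cite[III.6]{Mac} for the second. The character of $\Gamma_\mu$ is supported on unipotent elements. On those elements, Green's character formula \cite[IV.6]{Mac} shows that a general $\tau$ agrees with the image of $f_\tau$ under $s_\lambda\mapsto1[\lambda]$.
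\end{proof}

\subsection{}\label{km} Fix $N\geq2$. The Kac--Moody algebra $\mathfrak g_A$ has simple roots $\alpha_0$ and $\alpha_{ij}$, for $1\leq i\leq k$ and $1\leq j<N$. Their non-zero scalar products are
\begin{equation}\label{form}
(\alpha_0,\alpha_0)=2,\qquad(\alpha_{ij},\alpha_{ij})=2d_i,\qquad(\alpha_0,\alpha_{i1})=(\alpha_{ij},\alpha_{i,j+1})=-d_i .
\end{equation}
Grading by the coefficient of $\alpha_0$, we write its positive part as $\mathfrak n=\mathfrak n_0\oplus\uu$, where $\uu=\uu_A=\bigoplus_{r\geq1}\uu_r$. The legs generate $\mathfrak{sl}_N^{\,k}$. As a module for it, $\uu_1=V_1\otimes\cdots\otimes V_k$ with $V_i=\C^N$, and $\uu_1$ generates $\uu$. So $U(\uu)_r$ is a quotient of $\uu_1^{\otimes r}$, and is a polynomial representation of $\prod\GL(V_i)$. For compositions $\mu^i=(\mu^i_1,\dots,\mu^i_N)$ of $r$, its weight space of weight $\bmu$ is the component of degree
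\begin{equation}\label{alpha}
\alpha(\bmu)=r\alpha_0+\sum_{i,j}(\mu^i_{j+1}+\cdots+\mu^i_N)\,\alpha_{ij}.
\end{equation}
The multiplicities $m^A_\bl$ in $U(\uu)_r$ do not depend on $N\geq r$. In $m^{A_\rho}_\bl$, the degrees of the factors are taken over $F_{m_\rho}$.

\subsection{} Let $\mathcal Q$ be the category of finite modules over a finite-dimensional hereditary $F$-algebra. Its Hall algebra consists of the finitely supported complex functions on isomorphism classes, with
$$(fg)(V)=\sum_{V'\subseteq V}f(V/V')g(V'),\qquad(f,g)=\sum_V\frac{f(V)\overline{g(V)}}{|\Aut V|}.$$
The composition algebra $\mathcal C$ is the subalgebra generated by the characteristic functions of the simple objects. The usual twist by the Euler form does not affect the next statement.

\begin{theorem}[\cite{Ri}, \cite{Gr}, \cite{SV}, \cite{DX}]\label{hall}
\textup{(1)} The adjoint of right multiplication by a generator of $\mathcal C$ preserves $\mathcal C$.

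\textup{(2)} The algebra $\mathcal C$ has the same graded dimension as $U(\mathfrak n)$, where $\mathfrak n$ is the positive part of the Kac--Moody algebra of the symmetrized Euler form of $\mathcal Q$. In finite type, $\mathcal C$ is the whole Hall algebra.
\end{theorem}
Part (1) follows from Green's coproduct formula. For (2) at a fixed value of $q$, see \cite{SV} for quivers and \cite{DX} for valued quivers.

\subsection{} We also need some Deligne--Lusztig theory (cf.\ \cite[Chapter 7]{Car}, \cite[Chapters 12, 13]{DM}). Let $\mathbf K$ be connected reductive over $F$, and let $\mathbf T$ be a maximal torus over $F$, with Green function $Q^K_T$. Frobenius acts on the character lattice of $\mathbf T$ as $q\phi_{\mathbf T}$, with $\phi_{\mathbf T}$ of finite order. For a function $f$ on the unipotent elements of $K$, put
$$\Lambda_K(f)=\frac{|T|}{|K|}\sum_{u}f(u)\,Q_T^K(u).$$
Let $\mathbf K_t$ be the connected centralizer of $t\in T$. The character formula gives, for every class function $f$,
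\begin{equation}\label{dl}
\langle f,R_T^K\theta\rangle=\frac1{|T|}\sum_{t\in T}\theta(t)^{-1}\Lambda_{K_t}\big(u\mapsto f(tu)\big).
\end{equation}
Summing over all maximal tori over $F$, we define
$$\Xi_K=\sum_{\mathbf T'}\frac{|T'|}{|K|}\tr(\phi_{\mathbf T'})\,R^K_{T'}(1).$$
The same sum without the factor $\tr(\phi_{\mathbf T'})$ is the trivial character. The character formula and the orthogonality of Green functions give
\begin{equation}\label{xi}
\Xi_K(tu)=\Xi_{K_t}(u),\qquad\Lambda_K(1)=1,\qquad\Lambda_K(\Xi_K)=\tr(\phi_{\mathbf T}).
\end{equation}
For every form of $D_4$ or $E_6$, and for $E_7$ and $E_8$, the function $\Xi_K$ is an irreducible character, the \emph{reflection character} (cf.\ \cite[Theorem 4.23]{Lu1}). Its degree is $\sum q^{e_j}$ in the split case, where the $e_j$ are the exponents. For all forms it is $O(q^5)$ in type $D_4$ and $O(q^{11})$ in type $E_6$.

Now let $\mathbf K$ be semisimple of type $A_r$. Put $\epsilon=1$ if it is split, $\epsilon=-1$ if it is unitary, and $x=\epsilon q$. If $u$ has $l(u)$ Jordan blocks, then
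\begin{equation}\label{typeA}
\Xi_K(u)=\epsilon\,(x+x^2+\cdots+x^{l(u)-1}).
\end{equation}
Indeed, in the split case $1+\Xi_K$ is the permutation character on projective space. The unitary case follows by Ennola duality for Green functions \cite{Kaw}.

\section{The decomposition of the representation $\Omega_{n,A}$}

\subsection{} By \eqref{bimod}, we have to find the rank of $J=J_r(A/F)$ on $E_{\bl'}$. We first translate this into a question about flags. Write $\mathcal H=\mathcal H_r(A)$ and $T^A_w=T_w\otimes\cdots\otimes T_w$.

Let $\mathcal B$ be the variety of complete flags in dimension $r$. The algebra $\mathcal H$ acts on $\C[\mathcal B(A)]$ as the commutant of $\GL_r(A)$, and $T_w$ is adjoint to $T_{w^{-1}}$. Let $v$ be the characteristic function of $\mathcal B(F)\subseteq\mathcal B(A)$. Let $m'_\bl$ be the multiplicity of $E_\bl$ in $\mathcal Hv$.

\begin{lemma}\label{gram}
The rank of $J$ on $E_{\bl'}$ is $m'_\bl$.
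\end{lemma}
\begin{proof}
The automorphism $T_s\mapsto-QT_s^{-1}$ of $H_r(Q)$ exchanges $E_\lambda$ and $E_{\lambda'}$. Apply it in each factor of $\mathcal H$, and use $T_{w^{-1}}^{-1}=T_{ww_0}T_{w_0}^{-1}$, where $w_0$ is the longest element. The image of $J$ is
$$\sum_wq^{(d-1)\ell(w)}(T^A_{w^{-1}})^{-1}=q^{(d-1)\ell(w_0)}\,J'\,(T^A_{w_0})^{-1},\qquad\text{where}\quad J'=\sum_wq^{(1-d)\ell(w)}T^A_w .$$
So the rank in question is the rank of $J'$ on $E_\bl$. This is the multiplicity of $E_\bl$ in $\mathcal HJ'$.

Let $t$ be the standard non-degenerate trace on $\mathcal H$, the coefficient of $1$. We claim that
$$\langle hv,v\rangle=|\mathcal B(F)|\,t(hJ')\qquad(h\in\mathcal H).$$
Take $h=T_{w_1}\otimes\cdots\otimes T_{w_k}$. Two $F$-rational flags have the same relative position over each factor of $A$. So both sides vanish unless all the $w_i$ are equal to one $w$. In that case both are $|\mathcal B(F)|q^{\ell(w)}$, because $t(T^A_wT^A_{w^{-1}})=q^{d\ell(w)}$.

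Now $hv=0$ if and only if $\langle h'hv,v\rangle=0$ for all $h'$, hence if and only if $hJ'=0$. Therefore $\mathcal Hv\simeq\mathcal HJ'$.
\end{proof}

For compositions $\bmu$ of $r$ as in \S\ref{km}, let $\Fl_\bmu$ be the set of $k$-tuples of flags
$$F_{d_i}^{\,r}\supseteq V_{i1}\supseteq\cdots\supseteq V_{i,N-1},\qquad\dim V_{ij}=\mu^i_{j+1}+\cdots+\mu^i_N .$$
Let $\mathcal M_\bmu\subseteq\C[\Fl_\bmu]$ be the space of images of $v$ under all $\GL_r(A)$-equivariant maps $\C[\mathcal B(A)]\to\C[\Fl_\bmu]$. Pull-back identifies it with $e_\bmu\mathcal Hv$, where $e_\bmu$ is the idempotent of the index character of the parabolic subalgebra of type $\bmu$. Hence
\begin{equation}\label{kostka}
\dim\mathcal M_\bmu=\sum_\bl m'_\bl\prod_iK_{\lambda^i\mu^i}.
\end{equation}

\subsection{} We compute these dimensions in a Hall algebra, for all $r$ at once.

An object $V$ of $\mathcal Q$ consists of an $F$-space $V_0$, of $F_{d_i}$-spaces $V_{ij}$, and of $F_{d_i}$-linear maps
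$$V_{i,N-1}\longrightarrow\cdots\longrightarrow V_{i1}\longrightarrow V_0\otimes_FF_{d_i}\qquad(1\leq i\leq k),$$
all spaces being finite-dimensional. These are the representations of a valued quiver with symmetrized Euler form \eqref{form}. Let $e_0$ and $e_{ij}$ be the generators of $\mathcal C$.

Call $V$ a \emph{flag object} if all its maps are injective, and a \emph{leg object} if $V_0=0$. Subobjects and extensions of flag objects are flag objects. Let $\mathcal F$ and $\mathcal L$ be the algebras of functions supported on flag objects and on leg objects. The legs have finite type, so $\mathcal L$ is generated by the $e_{ij}$. The part of $\mathcal F$ of degree $\alpha(\bmu)$ is the space of $\GL_r(F)$-invariant functions on $\Fl_\bmu$. Thus $\mathcal M=\bigoplus\mathcal M_\bmu$ is a subspace of $\mathcal F$. Let $p$ be the orthogonal projection onto $\mathcal F$, that is, restriction to flag objects.

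\begin{lemma}\label{factor}
We have $p(\mathcal C)=\mathcal C\cap\mathcal F$, and multiplication $(\mathcal C\cap\mathcal F)\otimes\mathcal L\to\mathcal C$ is bijective.
\end{lemma}
\begin{proof}
Every $V$ has a unique leg subobject $V'$ such that $V/V'$ is a flag object. It is given by $V'_{ij}=\ker(V_{ij}\to V_0\otimes F_{d_i})$. Choosing complements to the $V'_{ij}$ successively, from the end of each leg, we get $V\simeq V/V'\oplus V'$. So multiplication is a bijection from $\mathcal F\otimes\mathcal L$ to the Hall algebra, and the left ideal generated by the $e_{ij}$ is $\ker p$.

Let $f\in\mathcal C$ be orthogonal to $\sum\mathcal Ce_{ij}$. The adjoint of right multiplication by $e_{ij}$ sends $f$ to an element orthogonal to $\mathcal C$. By Theorem \ref{hall}(1), this element is zero. Hence $f$ is orthogonal to $\ker p$, and lies in $\mathcal F$. This proves
$$\mathcal C=(\mathcal C\cap\mathcal F)\oplus\sum\mathcal Ce_{ij}.$$
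The first assertion follows. Induction on the degree gives $\mathcal C=(\mathcal C\cap\mathcal F)\mathcal L$, and so the second.
\end{proof}

\begin{lemma}\label{MC}
We have $\mathcal M=\mathcal C\cap\mathcal F$.
\end{lemma}
\begin{proof}
Call a flag object $P$ a \emph{line} if $\dim P_0=1$. A line is determined by integers $a_i$ such that $P_{ij}\neq0$ exactly for $j\leq a_i$.

The space $\mathcal M_\bmu$ is spanned by the functions that count, for $V\in\Fl_\bmu$, the flags $(x_t)\in\mathcal B(F)$ with prescribed dimensions of all $(x_t\otimes F_{d_i})\cap V_{ij}$. These intersections define a filtration of $V$ whose successive quotients are lines. Every such filtration arises from exactly one $(x_t)$. So the counting functions are the products of characteristic functions $1_P$ of lines, and $\mathcal M$ is the algebra generated by the $1_P$.

For a line $P$ we have $1_P=p\big(\prod_i(e_{ia_i}\cdots e_{i1})\cdot e_0\big)$. By Lemma \ref{factor}, $\mathcal M\subseteq\mathcal C\cap\mathcal F$.

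For the converse, note that $p(ef)=p(e\,p(f))$ for all $e$ and $f$. It therefore suffices to show that $f\mapsto p(ef)$ preserves $\mathcal M$ for each generator $e$ of $\mathcal C$. This holds for $e_0$, which is the characteristic function of a line. For $e_{ij}$, the operator sums $f$ over all ways of replacing $V_{ij}$ by a hyperplane containing $V_{i,j+1}$. It is the restriction of a $\GL_r(A)$-equivariant map between spaces of functions on flags, so it preserves $\mathcal M$ by definition.
\end{proof}

\begin{proposition}\label{rank}
The rank of $J_r(A/F)$ on $E_{\bl'}$ is $m^A_\bl$.
\end{proposition}
\begin{proof}
By Theorem \ref{hall}(2), $\mathcal C$ and $\mathcal L$ have the graded dimensions of $U(\mathfrak n)$ and $U(\mathfrak n_0)$. By Lemmas \ref{factor} and \ref{MC}, $\mathcal M$ has that of $U(\uu)$. So \eqref{kostka} also holds with $m^A_\bl$ in place of $m'_\bl$. For $N\geq r$ the Kostka matrix is invertible, whence $m'_\bl=m^A_\bl$. Now apply Lemma \ref{gram}.
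\end{proof}

\subsection{} The following values will be needed later. We abbreviate $\mathsf s=(3)$, $\mathsf a=(2,1)$ and $\mathsf t=(1^3)$.

\begin{lemma}\label{small}
\textup{(1)} Let $r=2$. If exactly one $\lambda^i$ is $(1,1)$, and $d_i=1$ for this $i$, then $m^A_\bl=0$. Otherwise $m^A_\bl=1$.

\textup{(2)} Let $d=2$. Then $m_\bl^A=1$ if all the $\lambda^i$ are equal, and $m_\bl^A=0$ otherwise.

\textup{(3)} Let $r=d=3$. The non-zero multiplicities are as follows, up to permutation of the factors in the first row:
$$\begin{array}{c|c|c}
A&m^A_\bl=1&m^A_\bl=2\\ \hline
F^3&\mathsf{sss},\ \mathsf{saa},\ \mathsf{stt},\ \mathsf{ttt}&\mathsf{aaa},\ \mathsf{aat},\ \mathsf{att}\\
F\times F_2&\mathsf{ss},\ \mathsf{sa},\ \mathsf{st},\ \mathsf{tt}&\mathsf{aa},\ \mathsf{at}\\
F_3&\mathsf s,\ \mathsf t&\mathsf a
\end{array}$$
\end{lemma}
\begin{proof}
1) The operator $J_2$ acts on $E_{\bl'}$ by $1+q^{-1}\prod(-q^{d_i})$, the product being over the $i$ with $\lambda^i=(1,1)$.

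2) Here $\mathfrak g_A$ has type $A_{2N-1}$ with $\uu=V_1\otimes V_2$, or type $B_N$ with $\uu=V_1\oplus\wedge^2V_1$. Apply the identities of Cauchy and Littlewood \cite[I.4, I.5]{Mac}.

3) Take $N=3$. Then $\mathfrak g_A$ is affine, and $\alpha_0$ has coefficient $3$ in the null root $\delta$. Part (1) and the formula $U(\uu)_2\simeq\Sym^2\uu_1\oplus\uu_2$ determine $\uu_2$. The roots in $\uu_3$ are $\delta$ and the $\delta+\alpha$, where $\alpha$ is a root of the legs, required to be short in type $E_6^{(2)}$ \cite[Chapters 6--8]{Kac}. This gives
$$\begin{array}{c|c|c|c}
A&\mathfrak g_A&\uu_2&\uu_3\\ \hline
F^3&E_6^{(1)}&\wedge^2V_1\otimes\wedge^2V_2\otimes\wedge^2V_3&\mathsf{att}+\mathsf{tat}+\mathsf{tta}\\
F\times F_2&E_6^{(2)}&\Sym^2V_1\otimes\wedge^2V_2&\mathsf{at}\\
F_3&G_2^{(1)}&\wedge^2V_1&\mathsf a
\end{array}$$
Now use $U(\uu)_3\simeq\Sym^3\uu_1\oplus(\uu_1\otimes\uu_2)\oplus\uu_3$.
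\end{proof}

\subsection{} We can now prove Theorem (1).

\begin{theorem}\label{main1}
The multiplicity of $\mathop{\times}_\rho\rho_A[\bl_\rho]$ in $\Omega_{n,A}$ is $\prod_\rho m^{A_\rho}_{\bl_\rho}$, and there are no other constituents. If $d\geq2$, every $\Bc_A(\sigma)$ occurs.
\end{theorem}
\begin{proof}
The first assertion follows from \eqref{bimod} and Proposition \ref{rank}, applied to $A_\rho$ over $F_{m_\rho}$.

For the second, it suffices to show that $m^A_{(\lambda,\dots,\lambda)}\neq0$ for every $\lambda$ and every $A$ of degree $d\geq2$. If $\lambda=(1^r)$, then $J_r$ acts on $E_{\bl'}$ by
$$\sum_wy^{\ell(w)}=\prod_{j=1}^r\frac{y^j-1}{y-1},\qquad y=(-1)^kq^{d-1}.$$
This is non-zero because $|y|>1$. Since $U(\uu)$ has no zero divisors, a product of highest weight vectors is a highest weight vector. Every partition is a sum of columns, so the result follows.
\end{proof}

\section{The decomposition of the reflection representations of $D_4$ and $E_6$}

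\subsection{} In this section $(n,d)=(2,4)$ or $(3,3)$. Let $\mathbf G=\operatorname{Res}_{A/F}\GL_n$, let $\mathbf G^1$ be the kernel of $\Nm_{A/F}\circ\det$, and let $\mathbf Z^1$ be the torus of scalars of norm one. Put $\mathbf H=\mathbf G^1/\mathbf Z^1$. By Lang's theorem, $H=G^1/Z^1$.

Let $\Sigma=\Hom_F(A,\overline F)$, with its Frobenius permutation $\gamma$. We view $D=\Sigma\times\{1,\dots,n\}$ as an array with $d$ rows. A non-empty subset $P\subseteq D$ is \emph{balanced} if it has the same number of elements in each row, and is a \emph{section} if this number is one. Let $e_P$ be its characteristic function.

The character lattice $X$ of the diagonal torus of $\mathbf H$ consists of the integral functions on $D$ with equal row sums, modulo constants. Let $\Phi_H$ be the root system of $\mathbf H$, and put
$$\Phi=\Phi_H\cup\{\pm e_P:\ P\text{ a section}\}.$$
This is the usual description of $D_4\supset4A_1$ or of $E_6\supset3A_2$. The root lattice of $\Phi$ is $X$, and $\gamma$ acts as an automorphism of $\Phi$. So there is an adjoint group $\mathbf L$ over $F$, with root system $\Phi$, having a maximal torus with the same Frobenius action as the diagonal torus of $\mathbf H$. By the isomorphism theorem, the subgroup generated by this torus and the root groups of $\Phi_H$ is isomorphic to $\mathbf H$ over $F$. The forms that occur are
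$$\begin{array}{c|c|c|c|c|c}
A&F^4,\ F_2\times F_2&F^2\times F_2,\ F_4&F\times F_3&F^3,\ F_3&F\times F_2\\ \hline
\mathbf L&D_4&{}^2D_4&{}^3D_4&E_6&{}^2E_6
\end{array}$$
We write $\Xi=\Xi_L$ and $\pi_A=\Ind_{G^1}^G\Xi$.

\subsection{} Fix a maximal torus $\mathbf T$ of $\mathbf H$ over $F$, identify its character lattice with $X$, and put $\phi=\phi_{\mathbf T}$. We shall compute $\langle\Xi,R_T^H\theta\rangle$.

The letter $C$ will denote a $\phi$-stable irreducible subsystem of $\Phi$. In $D_4$ and $E_6$ every irreducible subsystem is parabolic. Hence $\mathbf Z_C=\bigcap_{\alpha\in C}\ker\alpha$ is a torus, and $|T/Z_C|=\det(q-\phi\,|\,\R C)$. Let $\mathbf L_C$ and $\mathbf H_C$ be the centralizers of $\mathbf Z_C$ in $\mathbf L$ and $\mathbf H$. Define numbers $a(C)$ recursively by
\begin{equation}\label{defa}
\sum_{C'\subseteq C}a(C')=\Lambda_{H_C}(\Xi_{L_C})-\tr\phi .
\end{equation}
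We write $[\,\cdot\,]$ for $1$ or $0$, according as the enclosed statement holds or not.

\begin{lemma}\label{sum}
For every character $\theta$ of $T$,
$$\langle\Xi,R^H_T\theta\rangle=\tr(\phi)\,[\theta=1]+\sum_C\frac{a(C)}{|T/Z_C|}\,[\theta|_{Z_C}=1].$$
\end{lemma}
\begin{proof}
Let $t\in T$, and let $\Phi_t$ be the set of roots trivial on $t$. For $w$ in the Weyl group of $\Phi_t$, the difference $\tr(w\phi)-\tr\phi$ is a sum of terms indexed by the $\phi$-stable irreducible components $C$ of $\Phi_t$. Each term depends only on the component of $w$ in the Weyl group of $C$. Green functions and the functionals $\Lambda$ depend only on the adjoint group, and are multiplicative over its factors. So \eqref{xi} gives
$$\Lambda_{H_t}\big(u\mapsto\Xi(tu)\big)=\tr\phi+\sum_{C\text{ component of }\Phi_t}\big(\Lambda_{H_C}(\Xi_{L_C})-\tr\phi\big)=\tr\phi+\sum_{C\subseteq\Phi_t}a(C).$$
The last equality holds because each $C\subseteq\Phi_t$ lies in a unique component, which is $\phi$-stable. Since $C\subseteq\Phi_t$ means $t\in Z_C$, the lemma follows from \eqref{dl}.
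\end{proof}

\begin{lemma}\label{A}
Let $C$ be of type $A_r$, and write $\phi|_{\R C}=\epsilon w$ with $\epsilon=\pm1$ and $w\in\Sg_{r+1}$. If $C$ meets $\Phi_H$, then $a(C)=0$. Otherwise $a(C)=\epsilon^{r+1}|T/Z_C|$.
\end{lemma}
\begin{proof}
Put $x=\epsilon q$. The subsystem $C\cap\Phi_H$ corresponds to a $w$-stable partition of $\{1,\dots,r+1\}$ into blocks. An orbit of $b$ blocks gives a factor of $\mathbf H_C$ of type $A$, with parameter $y=x^b$ in the sense of \eqref{typeA}. The function $x^{l(u)}$ on $H_C$ is the product of the functions $y^{l}$ on these factors.

Write $y^l=y+(y-1)(y+\cdots+y^{l-1})$. By \eqref{xi} and \eqref{typeA}, the value of $\Lambda$ on $y^l$ is $1+\nu(y-1)$, where $\nu$ is the number of fixed points of $w^b$ in one block of the orbit. Multiplying over the orbits gives
$$\Lambda_{H_C}(x^{l})=\sum_I\ \prod_{c\subseteq I}(x^{|c|}-1).$$
Here $I$ runs over the $w$-stable subsets meeting each block at most once, and $c$ over the cycles of $w$ in $I$.

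By \eqref{typeA} we have $\Xi_{L_C}(u)=\tr(\phi\,|\,\R X/\R C)+\epsilon\big(\frac{x^{l(u)}-1}{x-1}-1\big)$. Apply $\Lambda_{H_C}$. The constants and the sets $I$ with at most one element contribute $\tr\phi$ in total. The sets with $|I|\geq2$ correspond to the subsystems $C_I\subseteq C$ disjoint from $\Phi_H$, and each contributes
$$\epsilon\det(x-w\,|\,\R C_I)=\epsilon^{|I|}\det(q-\phi\,|\,\R C_I).$$
Comparison with \eqref{defa} proves the lemma, by induction on $r$.
\end{proof}

\begin{lemma}\label{DE}
If $C$ is of type $D_4$, $D_5$ or $E_6$, then $a(C)=0$.
\end{lemma}
\begin{proof}
Let $m$ run over the positive integers congruent to $1$ modulo $|\Aut\Phi|$. Extension of scalars to $F_m$ changes neither $\phi$ nor the types of the other tori. Let $a_m(C)$ be the resulting numbers, and put $Q=q^m$.

Green functions are trace functions of complexes of sheaves, compatibly with extension of scalars. This holds for all $q$, by \cite{Lu2} and \cite[Theorem 5.5]{Sho}. By \eqref{defa} and Grothendieck's trace formula, $|\mathbf H(F_m)|\,a_m(C)$ is therefore a finite linear combination of functions $m\mapsto\beta^m$ with $\beta\neq0$. If it vanishes for all large $m$, it vanishes for $m=1$.

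Suppose then that some $C$ of the stated types has $a_m(C)\neq0$ for infinitely many $m$. Choose one of maximal rank $r\geq4$. By this choice, $a_m(C')=0$ for large $m$ whenever $C'\supsetneq C$.

The characters of $\mathbf T(F_m)$ trivial on $\mathbf Z_C(F_m)$ are the $F_m$-points of an $r$-dimensional subtorus of the dual torus. For $C'\not\supseteq C$, those which are also trivial on $\mathbf Z_{C'}(F_m)$ lie in a proper closed subgroup. So do those fixed by a non-trivial element of the Weyl group. Indeed, no root of $\Phi$ is orthogonal to $C$, so no such element fixes $\R C$ pointwise.

Discarding $O(Q^{r-1})$ characters, we are left with characters $\theta\neq1$ in general position for which the sum in Lemma \ref{sum} has the single non-zero term indexed by $C$. Thus, for infinitely many $m$, the restriction of $\Xi$ to $\mathbf H(F_m)$ has $\gg Q^r$ distinct irreducible constituents $\pm R_T^H\theta$, each of degree $\gg Q^{|\Phi_H|/2}$. Hence $\Xi(1)\gg Q^8$ in type $D_4$, and $\Xi(1)\gg Q^{13}$ in type $E_6$. This contradicts the bounds $O(Q^5)$ and $O(Q^{11})$.
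\end{proof}

\subsection{} We now return to $G$. A maximal torus $\mathbf T$ of $\mathbf G$ over $F$ is given by a permutation $\phi\in\Sg_n^\Sigma\gamma$ of $D$. A character $\theta$ of $T$ is given by a function $\bth:D\to\Theta$ that intertwines $\phi$ with the $q$-th power map.

\begin{proposition}\label{star}
We have $\langle\pi_A,R_T^G\theta\rangle=\sum_{\mathcal P}c(\phi,\mathcal P)$, where $\mathcal P$ runs over the $\phi$-stable partitions of $D$ into balanced sets on each of which $\bth$ is constant, and
$$c(\phi,\mathcal P)=\begin{cases}\tr(\phi\,|\,X)&\text{if }|\mathcal P|=1,\\ 1&\text{if }|\mathcal P|=2,\\ \text{the sign of }\phi\text{ on }\mathcal P&\text{if }|\mathcal P|=3.\end{cases}$$
\end{proposition}
\begin{proof}
Deligne--Lusztig induction commutes with restriction to $G^1$ and with inflation from $H$. Both sides vanish if $\theta$ is non-trivial on $Z^1$. Otherwise Frobenius reciprocity reduces us to Lemmas \ref{sum}, \ref{A} and \ref{DE}.

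The row sum grades $\Phi$ by $\Z/n$, and $\Phi_H$ is the part of degree zero. So a subsystem of type $A_r$ disjoint from $\Phi_H$ has $r<n$. Those of type $A_1$ are the $\{\pm e_P\}$, and correspond to the partitions $\{P,D\smallsetminus P\}$. Those of type $A_2$ are the $\{\pm e_P,\pm e_{P'},\pm e_{P''}\}$, where $n=3$ and $D$ is the disjoint union of the sections $P,P',P''$. A permutation of $e_P,e_{P'},e_{P''}$ lies in the Weyl group of this $A_2$ exactly when it is even. So $\epsilon$ is its sign.

Finally, the inverse image of $\mathbf Z_C$ in $\mathbf G$ is the torus cut out by the $e_P$, $P\in\mathcal P$. A character $\theta$ is trivial on its $F$-points exactly when $\bth$ is constant on each $P$. The same holds for $\mathcal P=\{D\}$ and the torus $\mathbf T\cap\mathbf G^1$.
\end{proof}

\subsection{} We can now prove Theorem (2).

\begin{theorem}\label{main2}
If $(n,d)=(2,3)$ and $q$ is odd, or if $(n,d)=(2,4)$ or $(3,3)$, then $\pi_A\simeq\Omega_{n,A}$.
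\end{theorem}
\begin{proof}
For $(2,3)$, Theorem \ref{main1} and Lemma \ref{small}(1) give exactly the decompositions in \cite[Theorems (1)--(3)]{W}.

In the other cases we use Proposition \ref{star}. It determines $\pi_A$, because the $R_T^G\theta$ span the class functions on $G$. If $\langle\pi_A,R_T^G\theta\rangle\neq0$, all rows of $\bth$ carry the same multiset, which is then stable under the $q$-th power map. So only the Lusztig series of the representations $\mathop{\times}_\rho\Bc_A(\rho)^{\times r_\rho}$ occur in $\pi_A$.

If all $r_\rho\leq1$, the series has the single member $\pm R_T^G\theta$. The sum in Proposition \ref{star} has one term, equal to $\pm1$. So the multiplicity is one, as in $\Omega_{n,A}$.

Otherwise there is a unique character $\chi$ of $F^\times$ with $r=r_\chi\geq2$. The series consists of the $\chi_A[\bl]$, multiplied by a fixed character of $\GL_1(A)$ if $r<n$. Its tori are indexed by $\phi\in\Sg_r^\Sigma\gamma$. The member $\bl$ occurs in $R_T^G\theta$ with coefficient $\tr(\phi\,|\,E^\Sigma_{\bl'})$, where $E^\Sigma_{\bl'}=\bigotimes_iE_{\lambda^{i\prime}}^{\otimes d_i}$ and $\gamma$ permutes the factors. In each case below, Proposition \ref{star} expresses $\langle\pi_A,R_T^G\theta\rangle$ as the trace of $\phi$ on a representation $\mathcal E$ of $\Sg_r^\Sigma\rtimes\langle\gamma\rangle$. By orthogonality, the multiplicity of the member $\bl$ in $\pi_A$ is then
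$$\tr\big(\gamma\,\big|\,\Hom_{\Sg_r^\Sigma}(E^\Sigma_{\bl'},\mathcal E)\big).$$
When $r=2$, let $j$ be the sum of the $d_i$ with $\lambda^i=(2)$. It is the number of sign characters in $E^\Sigma_{\bl'}$. By Lemma \ref{small}(1), we must find multiplicity one for $j\neq d-1$ and zero for $j=d-1$.

(i) Let $n=r=2$ and $d=4$. Then $\mathcal E$ is the sum of $\C X$ and of the invariants of the diagonal $\Sg_2$ in $(\C^2)^{\otimes\Sigma}$. The first summand gives $j=1$, and the second gives $j=0,2,4$, each with trace one.

(ii) Let $n=d=3$ and $r=2$. Then $\mathcal E$ is the sum of the trivial representation and of the anti-invariants of the diagonal $\Sg_2$ in $(\C^2)^{\otimes\Sigma}$. These give $j=0$ and $j=1,3$, each with trace one.

(iii) Let $n=d=r=3$. Then
$$\mathcal E=\C X\ \oplus\ (\C^3)^{\otimes\Sigma}\ \oplus\ \Ind_{\Sg_3\times\langle\gamma\rangle}^{\Sg_3^\Sigma\rtimes\langle\gamma\rangle}(\operatorname{sgn}\otimes1).$$
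The first summand contributes $1$ if $\bl$ has $\mathsf a$ at one factor $F$ of $A$ and $\mathsf t$ elsewhere. The second contributes $1$ if no $\lambda^i$ is $\mathsf s$. Otherwise these two contribute zero. Since $d$ is odd, the third contributes
$$\frac16\sum_{w\in\Sg_3}\prod_i\tr(w^{d_i}\,|\,E_{\lambda^i}).$$
The non-zero values of this expression are as follows.
\begin{itemize}
\item For $F^3$: it is $1$ on $\mathsf{sss},\mathsf{saa},\mathsf{stt},\mathsf{aaa},\mathsf{aat}$ and their permutations.
\item For $F\times F_2$: it is $1$ on $\mathsf{ss},\mathsf{sa},\mathsf{st},\mathsf{aa}$, and $-1$ on $\mathsf{ta}$.
\item For $F_3$: it is $1$ on $\mathsf s,\mathsf a$.
\end{itemize}
Adding the three contributions gives the table of Lemma \ref{small}(3).
\end{proof}

The two examples in Theorem (2) can be read from Lemma \ref{small}.

\section{The Whittaker spaces of the representation $\Omega_{n,A}$}

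\subsection{} We begin with the ordinary Whittaker space.

\begin{proposition}\label{cap}
Applying $\Wh_{(n)}$ to the last factor of $\Omega_{n,A\times F}$ gives $\Omega_{n,A}$.
\end{proposition}
\begin{proof}
Only constituents with generic last factor contribute, and each contributes once. On these, $T_w$ acts in the last factor by $(-1)^{\ell(w)}$. This substitution turns $J_r(A\times F/F)$ into $J_r(A/F)$, and the same holds over each $F_m$.
\end{proof}

\subsection{}\label{schr} Let $n\geq2$, and let $\psi$ be a non-trivial character of $F$. Let $U'\subset\GL_n(F)$ be the group of upper unitriangular matrices with $u_{12}=0$. For a representation $\tau$, let $\mathcal K(\tau)$ be the subspace on which $U'$ acts by $\psi(u_{23}+\cdots+u_{n-1,n})$. An element $a\in F^\times$ acts on it through $\operatorname{diag}(a,1,\dots,1)$.

Let $B$ be $F\times F$ or $F_2$. The group $\GL_n(B)$ acts on the Hermitian matrices $\Herm_n(B)$ by $Y\mapsto gY\,{}^t\overline g$. For $B=F\times F$ this is the action $Y\mapsto g_1Y\,{}^tg_2$ on $M_n(F)$. We let $(g,a)\in\GL_n(B)\times F^\times$ act on $\Herm_n(B)\times F^\times$ by $(Y,y)\mapsto(gY\,{}^t\overline g,\ a\Nm_{B/F}(\det g)\,y)$.

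\begin{proposition}\label{schrod}
Applying $\mathcal K$ to the last factor of $\Omega_{n,B\times F}$ gives $\C[\Herm_n(B)\times F^\times]$.
\end{proposition}
\begin{proof}
By Theorem \ref{main1} and Lemma \ref{small}(2), $\Omega_{n,B}=\bigoplus_\sigma\Bc_B(\sigma)$. This is the space of functions on invertible Hermitian matrices, by the decomposition of the regular representation if $B$ is split, and by \cite{Gow} if $B$ is a field. For a character $\chi$ of $F^\times$, let $\chi_j$ be the character $\chi\circ\Nm_{B/F}\circ\det$ of $\GL_j(B)$. Twisting by $\chi_j$ preserves $\Omega_{j,B}$. Sorting Hermitian matrices by corank, we see that the $\chi$-eigenspace of $F^\times$ in $\C[\Herm_n(B)\times F^\times]$ is
\begin{equation}\label{corank}
\bigoplus_{j=0}^n\chi_j\times\Omega_{n-j,B}.
\end{equation}

Now decompose $\mathcal K(\tau)$ under the first simple root subgroup. Its non-trivial characters give $\Wh_{(n)}(\tau)\otimes\C[F^\times]$. By Proposition \ref{cap}, they account for the term $j=0$ of \eqref{corank}. The trivial character contributes $\Hom(\chi\times\Gamma_{(n-1)},\tau)$ to the $\chi$-eigenspace. For $\tau=\mathop{\times}_\rho\rho[\nu_\rho]$ with $|\nu_\rho|=r_\rho$, Pieri's rule shows that this space has dimension $K_{\nu_\chi,(r_\chi-1,1)}\prod_{\rho\neq\chi}K_{\nu_\rho,(r_\rho)}$.

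We therefore need the part of $U(\uu_{B\times F})_r$ of weight $(r-1,1,0,\dots)$ for the last leg. Let $\beta$ be the first root of that leg. Let $\mathfrak y=\bigoplus_{j\geq0}\mathfrak y_j$ be the sum of the root spaces involving $\beta$ once and no other root of that leg, graded by the coefficient of $\alpha_0$. By the Poincar\'e--Birkhoff--Witt theorem, the part we need is $\bigoplus_{j\geq1}\mathfrak y_j\otimes U(\uu_B)_{r-j}$.

The $\mathfrak g_B$-module $\mathfrak y$ is integrable, and is generated by a lowest weight vector whose weight is minus the fundamental weight of $\alpha_0$. So it is the middle exterior power in type $A_{2N-1}$, and the spin module in type $B_N$. In both cases $\mathfrak y_j=\bigotimes_i\wedge^jV_i$, which corresponds to $\chi_j$. By Theorem \ref{main1} we obtain the terms $j\geq1$ of \eqref{corank}.
\end{proof}

\subsection{} Let now $A=F^d$, and let $c(\alpha)$ be the coefficient of $z^\alpha$ in $\Delta$. The first part of the next lemma is known; see \cite{Vi}.

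\begin{lemma}\label{coef}
If $\beta$ is a positive root of a subdiagram of finite type, then $c(\beta)=(q-1)q^{\hgt\beta-1}$. If $\delta$ is the null root of an affine subdiagram, and the $e_j$ are the exponents of the underlying finite root system, then $c(\delta)=(q-1)\sum_jq^{e_j}$.
\end{lemma}
\begin{proof}
The first formula is clear for simple $\beta$. Otherwise choose a simple root $\alpha$ with $(\beta,\alpha)=1$. Then $(1-qz^\alpha)\Delta=(1-z^\alpha)\Delta'$, where $\Delta'$ is invariant under the reflection in $\alpha$. That reflection exchanges $\beta$ and $\beta-\alpha$, so $z^\beta$ has coefficient zero on the right. Hence $c(\beta)=q\,c(\beta-\alpha)$.

The extending node has coefficient one in $\delta$. So a decomposition of $\delta$ into positive roots has exactly one part involving this node. That part is $\delta$, whose multiplicity is the rank $l$ of the finite system, or $\delta-\beta$ with $\beta$ a positive root of the finite system. Therefore
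$$c(\delta)=(q-1)\Big(l+\sum_{\beta>0}\big(q^{\hgt\beta}-q^{\hgt\beta-1}\big)\Big).$$
The number of positive roots of height $h$ is the number of exponents $\geq h$. So the bracket telescopes to $\sum_jq^{e_j}$.
\end{proof}

\subsection{} Together with Propositions \ref{cap} and \ref{schrod}, the next result proves Theorem (3).

\begin{theorem}\label{main3}
Let $A=F^d$, and let $\bmu$ be a $d$-tuple of partitions of $n$. Then $\dim\Wh_\bmu(\Omega_{n,A})=c(\alpha(\bmu))$. For $\bmu=(1^4,1^4,2^2)$ and $\bmu=(1^6,2^3,3^2)$, this is $(q-1)\,\Xi_K(1)$ with $K=E_7(q)$ and $K=E_8(q)$ respectively.
\end{theorem}
\begin{proof}
Use one set of variables $x_{i1},\dots,x_{iN}$ for each factor. Put $z^{\alpha_0}=\prod_ix_{i1}$ and $z^{\alpha_{ij}}=x_{i,j+1}/x_{ij}$, so that $x^\bmu=z^{\alpha(\bmu)}$. Extend the map $\tau\mapsto f_\tau$ of Lemma \ref{gggr} to representations of $\GL_n(F)^d$. Each $A_\rho$ is split, so Theorem \ref{main1} and the Poincar\'e--Birkhoff--Witt theorem give
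$$\sum_nf_{\Omega_{n,A}}=\prod_\rho\ \prod_{\alpha\text{ root of }\uu}(1-z^{m_\rho\alpha})^{-\mult\alpha}=\prod_{\alpha\text{ root of }\uu}\Big(\frac{1-z^\alpha}{1-qz^\alpha}\Big)^{\mult\alpha}.$$
Here we used $\prod_\rho(1-y^{m_\rho})^{-1}=(1-y)/(1-qy)$, which holds because $\theta^{q^m}=\theta$ has $q^m-1$ solutions in $\Theta$. The remaining factors in Lemma \ref{gggr} are the factors of $\Delta$ indexed by the roots of the legs. This proves the first assertion.

For the two tuples named, $\alpha(\bmu)$ is the null root of $E_7^{(1)}$ or of $E_8^{(1)}$, and Lemma \ref{coef} applies.
\end{proof}

\subsection{Appendix} We check the degrees in Theorem \ref{main2} for $q=2$ and $n=d=3$, where $G^1=G$. The representation $\Omega_{3,A}$ has a unipotent part, given by Lemma \ref{small}(3). It also contains the lift of the representation of $\GL_3(F)$ of degree $7$, and the lifts of the two cuspidal representations of degree $3$. The dimensions are as follows.
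$$\begin{array}{c|c|c|c|c}
A&\text{unipotent part}&\text{lift of degree }7&\text{cuspidal lifts}&\text{total}\\ \hline
F^3&2085&343&2\cdot27&2482\\
F\times F_2&933&735&2\cdot135&1938\\
F_3&657&511&2\cdot657&2482
\end{array}$$
The reflection characters of $E_6(q)$ and ${}^2E_6(q)$ have degrees $q\pm q^4+q^5+q^7\pm q^8+q^{11}$. At $q=2$ these are $2482$ and $1938$.

\end{document}
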